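# Model Checking Epistemic Interval Properties of Computations

Claude

*Autonomous unpublished manuscript*

**Abstract** Model checking decides whether a finite model of a system meets a logical specification. For systems made of several agents, specifications involve knowledge as well as time. The Epistemic Halpern–Shoham logic EHS of Lomuscio and Michaliszyn interprets both over intervals of a computation tree. Algorithms have been given for some of its fragments, but the decidability of model checking for the full logic has been open since its introduction in 2013.

In this paper, we settle the problem. Model checking for EHS is undecidable, and a fragment with common knowledge is decidable exactly when its temporal modalities are among $B$, $E$, and $D$. Without common knowledge, the problem is decidable for all temporal modalities together, and we determine its complexity: for every $k\ge0$, it is $(2k+1)$-EXPSPACE-complete for formulas with at most $k$ nested knowledge operators.

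The upper bound uses descriptors, that is, finite nested summaries of intervals. We show that only exponentially many of them can end at the same node. It also follows that satisfiability for full HS under homogeneity is EXPSPACE-complete over finite and infinite words.

**Keywords** Interval Temporal Logic · Epistemic Logic · Model Checking · Decidability · Computational Complexity

## 1 Introduction

Many requirements on distributed systems concern the information available to their components. A monitor should know that a fault has occurred, and the parties of a protocol should reach common knowledge of its outcome. Such requirements are usually written in a point-based temporal logic extended with epistemic modalities [9], and model checking for these logics is well understood [2, 15].

Interval temporal logics evaluate formulas over stretches of a computation instead of single states. The best known one is Halpern and Shoham's logic HS [10], which has a modality for each of Allen's relations between distinct intervals [1]. Lomuscio and Michaliszyn combined it with knowledge and common knowledge in the logic EHS [11]. They studied model checking for the fragment $BDE$, whose modalities only reach sub-intervals [11], and for the fragment $A\overline BL$, whose modalities only reach into the future [12]. They later allowed intervals to be labelled by regular expressions [13]. The decidability of the full logic remained open (see also [4]). Even without knowledge, the complexity of HS over computation trees was left open in [4].

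Here, we prove the following results.

- Without common knowledge, model checking for EHS is decidable. It is $(2k+1)$-EXPSPACE-complete at knowledge depth $k$, and TOWER-complete when the depth is unbounded. Thus, each level of knowledge costs exactly two exponentials, however deeply the temporal modalities are nested.
- With common knowledge, any temporal modality other than $B$, $E$, and $D$ makes the problem undecidable.
- Over finite and infinite words, satisfiability for full HS under homogeneity is EXPSPACE-complete. Together with [7], this confirms the conjecture of [6] that HS is no harder than its fragment $BE$.

The starting point is the descriptor method of Molinari, Montanari, Murano, Perelli, and Peron [17]. They summarise a path by the sets of summaries of its prefixes and suffixes, and they show that equality of summaries survives the extension of paths. The number of their descriptors grows as a tower of exponentials in the nesting depth of the temporal modalities. We adapt descriptors to computation trees and add one observation: once the right endpoint is fixed, the sets occurring at any one level of the descriptors form a chain. Hence, few descriptors can be in use at the same time, and the tower disappears.

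The paper proceeds as follows. Section 2 recalls EHS. Section 3 defines descriptors and proves their two basic properties. Section 4 derives the upper bounds, and Section 5 gives matching lower bounds. Section 6 deals with common knowledge. Related work and open questions are discussed in Sections 7 and 8.

## 2 Epistemic interval temporal logic and Kripke structures

In this section, we define the structures and the logic, following [11, 13], and we state the model checking problem.

### 2.1 Kripke structures and their intervals

**Definition 1** A *multi-agent Kripke structure* is a tuple $\mathcal K=(\mathcal{AP},W,\delta,w_0,(\sim_a)_{a\in Ag},\lambda)$, where:

- $\mathcal{AP}$, $W$, and $Ag$ are finite sets of proposition letters, states, and agents;
- $\delta\subseteq W\times W$ is a left-total transition relation, and $w_0\in W$ is the initial state;
- each $\sim_a$ is an equivalence relation on $W$;
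- $\lambda$ assigns to each proposition letter a regular expression over $W$.

Regular expressions subsume two other labellings. In the *endpoint labelling* of [11, 12], the truth of a letter depends on the first and last states of an interval. In the *homogeneous labelling* of [17], a letter holds over an interval if it holds at all its states.

In [11–13], $\mathcal K$ is presented as an interpreted system, that is, as a product of local transition systems. Every structure of Definition 1 arises in this way, with an additional environment agent that stores the state. Conversely, a product may have exponentially many states. This does not affect our upper bounds, which only need states to be stored and compared, and transitions to be tested, in polynomial space.

**Definition 2** The nodes of the *computation tree* of $\mathcal K$ are the finite paths starting at $w_0$, ordered by the prefix relation $\le$. The last state of a node $y$ is $\mathrm{st}(y)$. An *interval* is a pair $[x,y]$ of nodes with $x\le y$. Its *track* $\mathrm{tr}[x,y]\in W^+$ lists the states of the nodes from $x$ to $y$.

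For tracks, $\rho\sim_a\rho'$ means that $\rho$ and $\rho'$ have the same length and are $\sim_a$-related position by position. For intervals, $I\sim_aJ$ means that their tracks are so related. For $\Gamma\subseteq Ag$, the relation $\sim_\Gamma$ on intervals is the transitive closure of $\bigcup_{a\in\Gamma}\sim_a$.

### 2.2 The logic EHS

Formulas are generated by the grammar
$$\psi::=\top\mid p\mid\neg\psi\mid\psi\wedge\psi\mid\langle X\rangle\psi\mid\langle\overline X\rangle\psi\mid K_a\psi\mid C_\Gamma\psi,$$
where $X$ ranges over the relations in Table 1 and $\overline X$ is the inverse of $X$. A letter $p$ holds on $I$ if the track of $I$ matches $\lambda(p)$. The formula $\langle X\rangle\psi$ holds on $I$ if $\psi$ holds on some $J$ with $I\,X\,J$, and likewise for $\overline X$. The formula $K_a\psi$ (resp., $C_\Gamma\psi$) holds on $I$ if $\psi$ holds on all $J$ with $I\sim_aJ$ (resp., $I\sim_\Gamma J$).

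We write $[X]\psi$ for $\neg\langle X\rangle\neg\psi$, $\langle X\rangle^=\psi$ for $\psi\vee\langle X\rangle\psi$, and $[X]^=\psi$ for $\psi\wedge[X]\psi$. The formula $\pi=\neg\langle B\rangle\top$ holds exactly on point intervals.

**Table 1** Allen's relations, and their reduction to $B$, $E$, $\overline B$, and $\overline E$.

| $X$ | $[x,y]\,X\,[v,z]$ | $\langle X\rangle\psi$ | $\langle\overline X\rangle\psi$ |
|---|---|---|---|
| $B$ | $x=v,\ z<y$ | primitive | primitive |
| $E$ | $x<v,\ z=y$ | primitive | primitive |
| $A$ | $y=v$ | $\langle E\rangle^=(\pi\wedge\langle\overline B\rangle^=\psi)$ | $\langle B\rangle^=(\pi\wedge\langle\overline E\rangle^=\psi)$ |
| $L$ | $y<v$ | $\langle A\rangle(\neg\pi\wedge\langle A\rangle\psi)$ | $\langle\overline A\rangle(\neg\pi\wedge\langle\overline A\rangle\psi)$ |
| $D$ | $x<v,\ z<y$ | $\langle B\rangle\langle E\rangle\psi$ | $\langle\overline B\rangle\langle\overline E\rangle\psi$ |
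| $O$ | $x<v<y<z$ | $\langle E\rangle(\neg\pi\wedge\langle\overline B\rangle\psi)$ | $\langle B\rangle(\neg\pi\wedge\langle\overline E\rangle\psi)$ |

In upper bounds, the size of a formula is its number of distinct subformulas, so the rewriting in Table 1 has linear cost. Lower bounds hold for the ordinary length.

**Definition 3** The *model checking problem* asks, given $\mathcal K$, an interval $I$, and a formula $\varphi$, whether $\varphi$ holds on $I$. A formula is *$C$-free* if it contains no $C_\Gamma$. Its *knowledge depth* is the maximum number of nested operators $K_a$.

*Example 1* Let $\mathit{fault}$ hold on the tracks that visit a faulty state. Evaluated at the root, $[A](\mathit{fault}\to K_a\mathit{fault})$ says that agent $a$ detects every faulty initial interval. The formula $[A](K_a\mathit{fault}\to\langle\overline B\rangle K_bK_a\mathit{fault})$ has knowledge depth 2. It says that an interval on which $a$ detects a fault can be prolonged until $b$ knows that $a$ has detected one.

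We let $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The class $i$-EXPSPACE consists of the problems solvable in space $\exp_i(n^{O(1)})$. TOWER consists of those solvable in time $\exp_{e(n)}(1)$ for an elementary function $e$, and hardness for it refers to elementary reductions [19].

## 3 Descriptors and contexts

In this section, we fix a structure $\mathcal K$ and a $C$-free formula $\varphi$ that only uses the four primitive temporal modalities. Let $n$ bound the size of the input.

Let $\varphi_1,\dots,\varphi_h=\varphi$, with $h\le n$, be the subformulas that have an occurrence outside the scope of every $K_a$. We list each of them after its own subformulas. A *leaf* is a member of this list of the form $\top$, $p$, or $K_a\psi$. The truth of a leaf depends only on the track of the interval.

**Definition 4** A *leaf automaton* for $\varphi$ is a deterministic finite automaton over $W$ whose state after reading a track determines the truth values of all leaves on that track. It has *cost* $\sigma\ge n$ if its states are strings of $\sigma$ bits and its initial state, transitions, and truth values are computable in space $\sigma$.

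Leaf automata are built in Section 4. For now, we assume that one of cost $\sigma$ is given.

**Definition 5** (Descriptor) The $0$-descriptor $D_0(x,y)$ of $[x,y]$ is the state reached by the leaf automaton on $\mathrm{tr}[x,y]$. For $1\le j\le h$, the *$j$-descriptor* is
$$D_j(x,y)=\big(D_{j-1}(x,y),\ t_j(x,y),\ S_j(x,y)\big),$$
where $t_j(x,y)$ is the truth value of $\varphi_j$ on $[x,y]$ and
$$S_j(x,y)=\begin{cases}\{D_{j-1}(z,y)\mid x<z\le y\}&\text{if }\varphi_j=\langle E\rangle\varphi_i,\\ \{D_{j-1}(z,y)\mid z<x\}&\text{if }\varphi_j=\langle\overline E\rangle\varphi_i,\\ \emptyset&\text{otherwise.}\end{cases}$$

For $i\le j$, we say that a $j$-descriptor *satisfies* $\varphi_i$ if the value $t_i$ recorded in it is true.

**Definition 6** (Context) Let $\mathrm{Des}_j(y)=\{D_j(x,y)\mid x\le y\}$. The *$j$-context* of a node $y$ is the pair $(\mathrm{st}(y),\mathrm{Des}_j(y))$. The *pointed $j$-context* of an interval $[x,y]$ is the $j$-context of $y$ together with $D_j(x,y)$.

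A $j$-context determines the $i$-contexts with $i<j$ by projection.

*Example 2* Let $\varphi_1=p$ and $\varphi_2=\langle E\rangle p$. Suppose that the leaf automaton only remembers the first state of a track, and identify $1$-descriptors with that state. Let $y$ be the path $w_0w_1w_0w_1$. As $x$ moves from $y$ to the root, $S_2(x,y)$ takes the values $\emptyset$, $\{w_1\}$, $\{w_0,w_1\}$, $\{w_0,w_1\}$. The value $\{w_0\}$ does not occur, because it is incomparable with $\{w_1\}$.

Descriptors are nested sets, and the obvious bound on their number is non-elementary in $h$. The behaviour seen in Example 2 gives a much better bound at each single node.

**Proposition 1** *Let $N=(2^{n+\sigma}+1)^{n+1}$. For every node $y$ and every $j\le h$, it holds that $|\mathrm{Des}_j(y)|\le N$.*

*Proof* Fix $y$, and let $m_j=|\mathrm{Des}_j(y)|$ and $R=2^{n+\sigma}$. The nodes $x\le y$ are linearly ordered. Each $S_i(x,y)$ is a subset of $\mathrm{Des}_{i-1}(y)$ that only grows, or only shrinks, as $x$ moves along this order. Hence, it changes at most $m_{i-1}$ times, and the tuple $(S_1(x,y),\dots,S_j(x,y))$ takes at most $1+\sum_{i<j}m_i$ values.

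The descriptor $D_j(x,y)$ is determined by this tuple, by $D_0(x,y)$, and by $j$ truth values. Therefore, $m_j\le R\,(1+\sum_{i<j}m_i)$. By induction on $j$, it follows that $1+\sum_{i\le j}m_i\le(R+1)^{j+1}\le N$. □

We store a $j$-context as a state and $j+1$ sorted tables, where table $i$ lists $\mathrm{Des}_i(y)$. For $i>0$, an entry consists of an index into table $i-1$, a truth value, and a bit vector that selects a subset of table $i-1$. By Proposition 1, a pointed context takes $N^{O(1)}$ bits.

The next proposition is the counterpart of the right extension property of [17]. So that it also covers the root, we give the root a dummy parent, whose sets $\mathrm{Des}_j$ are empty and whose only successor state is $w_0$.

**Proposition 2** (Extension property) *For every $j\le h$, there is a procedure $\mathrm{Step}_j$, running in space $N^{O(1)}$, with the following behaviour. Given the $j$-context of a node $y$ and the state $w$ of a child $y'$ of $y$, it returns:*

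- *the $j$-context of $y'$;*
- *the descriptor $D_j(y',y')$;*
- *a map $e_j:\mathrm{Des}_j(y)\to\mathrm{Des}_j(y')$ such that $e_j(D_j(x,y))=D_j(x,y')$ for all $x\le y$.*

*Proof* It suffices to compute $e_j$ and $D_j(y',y')$, since $\mathrm{Des}_j(y')$ consists of the latter and the image of the former. We proceed by induction on $j$. For $j=0$, we apply the transition on $w$ to the members of $\mathrm{Des}_0(y)$ and to the initial state of the leaf automaton.

Let $j>0$. We first run $\mathrm{Step}_{j-1}$, obtaining $e=e_{j-1}$ and $d_{new}=D_{j-1}(y',y')$. We then compute a triple $(d',t',S')$ for each $(d,t,S)\in\mathrm{Des}_j(y)$, and one more for the point interval $[y',y']$. By Definition 5, the components $d'$ and $S'$ are as follows.

| | extension of $(d,t,S)$ | point interval |
|---|---|---|
| $d'$ | $e(d)$ | $d_{new}$ |
| $S'$, if $\varphi_j=\langle E\rangle\varphi_i$ | $e(S)\cup\{d_{new}\}$ | $\emptyset$ |
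| $S'$, if $\varphi_j=\langle\overline E\rangle\varphi_i$ | $e(S)$ | $e(\mathrm{Des}_{j-1}(y))$ |

In all other cases, $S'=\emptyset$. It remains to compute $t'$.

- If $\varphi_j$ is a leaf, a negation, or a conjunction, then $t'$ can be read off $d'$.
- If $\varphi_j$ is $\langle E\rangle\varphi_i$ or $\langle\overline E\rangle\varphi_i$, then $t'$ is true iff some member of $S'$ satisfies $\varphi_i$.
- If $\varphi_j=\langle B\rangle\varphi_i$, then $t'$ is false for the point interval. Otherwise, it is true iff $t$ is true or $d$ satisfies $\varphi_i$.
- Let $\varphi_j=\langle\overline B\rangle\varphi_i$. Consider the graph of pointed $(j-1)$-contexts in which an edge applies $\mathrm{Step}_{j-1}$ with a successor state and moves the distinguished descriptor along the returned map. By the inductive hypothesis, the vertices reachable in one or more steps from the pointed context of $[x,y']$ are exactly the pointed contexts of the intervals $[x,z]$ with $z>y'$. The starting vertex is known: it is the $(j-1)$-context of $y'$ together with $d'$. So, $t'$ is true iff a vertex whose distinguished descriptor satisfies $\varphi_i$ is reachable from it in one or more steps.

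We decide reachability by Savitch's algorithm [18]. Strings that do not encode the pointed context of an interval are never reached from those that do. Their treatment is therefore irrelevant, provided that the procedure halts on them within the same space.

Thus, $\mathrm{Step}_j$ uses $N^{O(1)}$ space in addition to one active call of $\mathrm{Step}_{j-1}$. There are at most $n+1\le N$ levels, and the bound follows. □

Notice that $N^{O(1)}\le2^{O(\sigma^2)}$, because $\sigma\ge n$.

## 4 Decidability of model checking without common knowledge

In this section, we first use contexts to build leaf automata, which yields the upper bound. We then adapt the argument to linear time.

### 4.1 The decidability proof

**Lemma 1** *If $\psi$ has a leaf automaton of cost $\sigma$, then $K_a\psi$ has one of cost $2^{2^{O(\sigma^2)}}$.*

*Proof* Consider the pointed contexts defined for $\psi$, at the highest level. They are strings of $b=2^{O(\sigma^2)}$ bits. For a track $\rho$, let $Z(\rho)$ be the set of pointed contexts of the intervals whose track is $\sim_a$-related to $\rho$. Then $K_a\psi$ holds on $\rho$ iff the distinguished descriptor of every member of $Z(\rho)$ satisfies $\psi$.

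The automaton has a separate initial state and, after reading $\rho$, it stores $Z(\rho)$ as a vector of $2^b$ bits.

For a single state $w$, the set $Z(w)$ consists of the pointed contexts of the intervals $[x,x]$ with $\mathrm{st}(x)\sim_aw$. We find them by generating all contexts reachable from that of the root with the procedure of Proposition 2, which also returns the descriptors of point intervals.

An interval whose track is related to $\rho w$ is the extension, by a state $w'\sim_aw$, of an interval whose track is related to $\rho$. Hence, $Z(\rho w)$ is obtained by extending each member of $Z(\rho)$ by each successor state $w'\sim_aw$, again by Proposition 2. Both computations take space $2^{O(b)}$. □

**Theorem 1** *Model checking for $C$-free EHS is decidable, and it belongs to TOWER. For every fixed $k\ge0$, its restriction to knowledge depth at most $k$ belongs to $(2k+1)$-EXPSPACE.*

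*Proof* Let $\sigma_k$ bound the cost of leaf automata for the subformulas of the input of knowledge depth at most $k$. For a proposition letter, the subset construction gives an automaton of polynomial cost. A leaf automaton is a product of at most $n$ automata for single leaves. Thus, by Lemma 1, we may take
$$\sigma_0=n^{O(1)},\qquad\sigma_{k+1}=2^{2^{O(\sigma_k^2)}},$$
with constants independent of $k$. For fixed $k$, this gives $\sigma_k\le\exp_{2k}(n^{O(1)})$.

To evaluate $\varphi$ on $[x,y]$, we run $\mathrm{Step}_h$ along the path from the root to $y$. At $x$ we take the descriptor $D_h(x,x)$, and from then on we follow the maps $e_h$. The resulting descriptor $D_h(x,y)$ contains the answer. The space used is $2^{O(\sigma_k^2)}\le\exp_{2k+1}(n^{O(1)})$. For unbounded $k\le n$, the recurrence gives a tower of height $O(n)$. □

### 4.2 Linear time

HS can also be interpreted over a single finite or infinite word, regarded as a tree with one branch. The *satisfiability problem* under homogeneity asks whether a formula holds on some interval of some word over $2^{\mathcal{AP}}$. The *trace-based model checking problem* [4] asks whether it holds on every initial interval of every infinite path of $\mathcal K$ from $w_0$, each path being taken as a word on its own.

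**Theorem 2** *For full HS, satisfiability under homogeneity, over finite or over infinite words, and trace-based model checking are EXPSPACE-complete.*

*Proof* Hardness is known already for the fragment $BE$ [5] (see also [7]).

For the upper bound, there is a leaf automaton of polynomial cost, so $N$ is exponential. Proposition 1 holds over words with the same proof. So does the construction of Proposition 2, except that truth values for $\varphi_j=\langle\overline B\rangle\varphi_i$ now depend on the rest of the word.

However, the maps $e_{j-1}$ along the word determine $D_{j-1}(x,z)$ from $D_{j-1}(x,y)$ for all $z>y$. Hence, there is a set $G_j(y)\subseteq\mathrm{Des}_{j-1}(y)$ such that $\varphi_j$ holds on $[x,y]$ iff $D_{j-1}(x,y)\in G_j(y)$. Given the descriptors of lower levels, the sets $G_j(y)$ are the only ones that satisfy the following conditions.

1. If $y$ is the last position, then $G_j(y)=\emptyset$. Otherwise, $d\in G_j(y)$ iff $e_{j-1}(d)$ satisfies $\varphi_i$ or belongs to $G_j(y+1)$.
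2. Every member of $G_j(y)$ is taken, by one or more successive maps $e_{j-1}$, to a descriptor that satisfies $\varphi_i$.

We define a nondeterministic automaton that stores the current context. It runs $\mathrm{Step}_h$ with guessed sets $G_j$, rejects if a table has more than $N$ entries, and checks condition 1. On finite words, condition 2 follows from condition 1.

On infinite words, we use the breakpoint construction [16]. The automaton keeps sets $O_j$, initially empty. At each move, it replaces $O_j$ by the members of $e_{j-1}(O_j)$ that do not satisfy $\varphi_i$. When all the $O_j$ are empty, it visits an accepting state and refills each $O_j$ with the current $G_j$. By condition 1, the images of a descriptor violating condition 2 stay in $G_j$ forever, so the next refill is never emptied. If there is no violation, every refill is eventually emptied.

By induction on $j$, a run is accepting iff all its guesses are correct. We also require the first position to satisfy $\langle\overline B\rangle^=\langle E\rangle^=\varphi$, for satisfiability, or $\langle\overline B\rangle^=\neg\varphi$, for the complement of model checking, building the automaton for that formula. In the second case, we take the product with $\mathcal K$. States have exponentially many bits, so emptiness can be tested on the fly in exponential space. □

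## 5 $(2k+1)$-EXPSPACE-hardness

In this section, we show that Theorem 1 is optimal. We encode tilings by means of nested counters, in the tradition of Stockmeyer [20].

A *domino system* consists of a finite set $\Delta$ of tiles, relations $H,V\subseteq\Delta^2$, and sets $\Delta_{left},\Delta_{right},\Delta_{first},\Delta_{last}\subseteq\Delta$. A *tiling* is a non-empty matrix over $\Delta$ in which horizontally adjacent pairs belong to $H$ and vertically adjacent pairs belong to $V$. Moreover, its leftmost column, rightmost column, first row, and last row use tiles from the four respective sets.

We use the standard encoding of computations by tilings [8]. From a deterministic Turing machine $M$ and an input $\omega$, one can compute in polynomial time a domino system $\mathcal D$ with the following property. For every $L$ larger than both $|\omega|$ and the space used by $M$ on $\omega$, the system $\mathcal D$ has a tiling of width $L$ iff $M$ accepts $\omega$.

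We also need a fixed system $\mathcal D_{cnt}$ for binary counting. Its tiles are pairs $(\beta,\gamma)$ of a digit and a carry. The relation $H$ requires $\gamma'=\beta\wedge\gamma$, and $V$ requires $\beta'=\beta\oplus\gamma$. The leftmost column has carries 1, the first row has digits 0, and the last row has digits 1. The heights of its tilings of width $L$ are exactly the positive multiples of $2^L$.

Let $\Theta$ contain the tiles of both systems, and let $\Lambda=2^{\{s,r,b,c,u,v\}}\times\Theta$. The structure $\mathcal K$ has states $W=\Lambda\times\Lambda$ and all possible transitions, so every word in $W^+$ is a track. Agent $a\in\{0,1\}$ observes component $a$ of a state. For each component, there is a proposition letter for each of the six flags and for each tile. Letters will only be evaluated on point intervals, so the construction works with all three labellings.

Until the last step, we use no temporal modalities other than $B$ and $E$. We can therefore speak of the truth of formulas on words over $W$, whose positions we number from 0. For a Boolean combination $\alpha$ of letters, we use these abbreviations.

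| Abbreviation | Formula | Meaning |
|---|---|---|
| $\mathit{fst}(\alpha)$ | $\langle B\rangle^=(\pi\wedge\alpha)$ | $\alpha$ holds at the first position |
| $\mathit{lst}(\alpha)$ | $\langle E\rangle^=(\pi\wedge\alpha)$ | $\alpha$ holds at the last position |
| $\mathit{in}(\alpha)$ | $\langle B\rangle\langle E\rangle(\pi\wedge\alpha)$ | $\alpha$ holds at an internal position |
| $\mathit{solo}(\alpha)$ | $\neg\langle E\rangle\mathit{fst}(\alpha)$ | $\alpha$ holds nowhere after the first position |
| $\mathit{len}_i$ | $\langle B\rangle^{i-1}\top\wedge\neg\langle B\rangle^i\top$ | the length is $i$ |
| $\mathit{cell}$ | $\neg\pi\wedge\mathit{fst}(s)\wedge\mathit{lst}(s)\wedge\neg\mathit{in}(s)$ | the word joins consecutive $s$-positions |
| $[G]\psi$ | $[B]^=[E]^=\psi$ | $\psi$ holds on every factor |

Fix a component, and let $m\ge2$. An *$m$-grid* is a word of length $tm+1$, with $t\ge1$, in which $s$ holds exactly at the multiples of $m$. For $i<t$, its $i$-th *cell* consists of positions $im,\dots,im+m-1$. The *address* of the cell is the number written by its flags $b$, least significant bit first. Its *tile* is the one at position $im$.

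A formula is *local* to the component if its truth depends only on the flags $s,r,b,c$ and on the tiles of that component.

**Definition 7** An *$m$-gauge* on a component is a pair $(\mathit{Dist},\mathit{Eq})$ of formulas local to it such that:

- $\mathit{Dist}$ holds exactly on the words of length $m+1$;
- $\mathit{Eq}$ holds on an $m$-grid with at least two cells iff the first and last cells have the same address.

**Lemma 2** *From an $m$-gauge and $\mathcal D'\in\{\mathcal D,\mathcal D_{cnt}\}$, one can build a formula $\mathit{Tab}(\mathcal D')$, local to the same component and of the same knowledge depth, with the following property. The lengths of its models are exactly the numbers $g\,m\,2^m+1$ such that $\mathcal D'$ has a tiling of width $2^m$ and height $g$.*

*Proof* The formula is the conjunction of (1)–(7) below. The first three conjuncts lay out the addresses:

$$\neg\pi\wedge\mathit{fst}(r)\wedge\mathit{lst}(r)\wedge[G]\big(\pi\to((r\to s)\wedge(s\to c))\big)\wedge[G](\mathit{cell}\to\mathit{Dist}),\tag{1}$$
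$$[G]\big(\mathit{len}_2\to(\mathit{lst}(r\vee(c\wedge\neg s))\leftrightarrow\mathit{fst}(b\wedge c))\big),\tag{2}$$
$$[B]^=(\mathit{solo}(s)\to\mathit{lst}(\neg b))\wedge[G]\big(\mathit{Dist}\to(\mathit{lst}(b)\leftrightarrow\mathit{fst}(b\oplus c))\big).\tag{3}$$

By (1), the word is an $m$-grid. By (1) and (2), the flag $c$ holds at a position iff all earlier bits of its cell are 1. Moreover, $r$ holds at position 0, and otherwise exactly after the cells whose bits are all 1. By (3), the $i$-th cell has address $i\bmod2^m$. Hence, $r$ holds exactly at the multiples of $m2^m$. Since it holds at the last position, the cells form $g\ge1$ complete rows of width $2^m$. Conversely, for each $g\ge1$, these flags satisfy (1)–(3).

The next three conjuncts express the horizontal and border constraints, where a set of tiles stands for the disjunction of its members:

$$[G]\Big(\mathit{cell}\wedge\mathit{lst}(\neg r)\to\bigvee_{(\tau,\tau')\in H}\big(\mathit{fst}(\tau)\wedge\mathit{lst}(\tau')\big)\Big),\tag{4}$$
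$$[G]\big(\mathit{cell}\wedge\mathit{fst}(r)\to\mathit{fst}(\Delta_{left})\big)\wedge[G]\big(\mathit{cell}\wedge\mathit{lst}(r)\to\mathit{fst}(\Delta_{right})\big),\tag{5}$$
$$[B]^=\big(\mathit{solo}(r)\wedge\mathit{lst}(s)\to\mathit{lst}(\Delta_{first})\big)\wedge[E]^=\big(\neg\pi\wedge\neg\mathit{in}(r)\wedge\mathit{fst}(s)\to\mathit{fst}(\Delta_{last})\big).\tag{6}$$

Finally, let $\mathit{cross}=\mathit{fst}(s)\wedge\mathit{lst}(s)\wedge\mathit{in}(r)\wedge\neg\langle B\rangle(\mathit{in}(r)\wedge\mathit{lst}(r))$. It selects the factors that are grids with exactly one internal $r$-position, that is, whose first and last cells lie in consecutive rows. On such a factor, $\mathit{Eq}$ holds iff these two cells lie in the same column. The vertical constraint is thus

$$[G]\Big(\mathit{cross}\wedge\mathit{Eq}\to\bigvee_{(\tau,\tau')\in V}\big(\mathit{fst}(\tau)\wedge\langle E\rangle(\mathit{cell}\wedge\mathit{fst}(\tau'))\big)\Big).\tag{7}$$

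Given (1)–(3), conjuncts (4)–(7) hold iff the tiles of the cells form a tiling. □

The next lemma gains two exponentials with one knowledge operator.

**Lemma 3** *Let $m_0\ge2$ and $m_{j+1}=m_j\cdot2^{m_j}\cdot2^{2^{m_j}}$. For every $j$, one can compute in time $2^{O(j)}m_0^{O(1)}$ an $m_j$-gauge of knowledge depth $j$ on component $j\bmod2$.*

*Proof* For $j=0$, we take $\mathit{Dist}=\mathit{len}_{m_0+1}$ and
$$\mathit{Eq}=\bigwedge_{i<m_0}\big(\langle B\rangle(\mathit{len}_{i+1}\wedge\mathit{lst}(b))\leftrightarrow\langle E\rangle(\mathit{len}_{m_0+1-i}\wedge\mathit{fst}(b))\big).$$

For the inductive step, let $Y=\mathit{Tab}(\mathcal D_{cnt})$ be built from the $m_j$-gauge. Put $m=m_{j+1}$ and $a=(j+1)\bmod2$. By Lemma 2, $Y$ has a model of length $\ell$ iff $\ell-1$ is a positive multiple of $m$. Moreover, $Y$ is local to the component that agent $a$ does not observe, which we call *hidden*.

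The operator $K_a$ ranges over all contents of the hidden component. Hence, $\mathit{Div}=\neg K_a\neg Y$ holds iff the length minus one is a positive multiple of $m$. We take $\mathit{Dist}=\mathit{Div}\wedge\neg\langle B\rangle\mathit{Div}$.

In the following formulas, $s$ and $b$ refer to component $a$, while $u$ and $v$ refer to the hidden one:
$$\mathit{Diff}=\bigvee_{\beta\in\{b,\neg b\}}\Big(\langle B\rangle^=\big(\mathit{solo}(s)\wedge\mathit{lst}(u\wedge\beta)\big)\wedge\langle E\rangle^=\big(\neg\pi\wedge\neg\mathit{in}(s)\wedge\mathit{fst}(v\wedge\neg\beta)\big)\Big),$$
$$\mathit{Eq}=K_a\neg\Big(\mathit{Diff}\wedge[G]\big(\mathit{fst}(u)\wedge\mathit{lst}(v)\to Y\big)\Big).$$

Consider an $m$-grid with at least two cells. On it, $\mathit{Diff}$ says that some $u$-position $p$ in the first cell and some $v$-position $q$ in the last cell carry different bits.

Suppose that $\mathit{Eq}$ fails. Then, for some hidden content, such $p$ and $q$ exist and the factor from $p$ to $q$ satisfies $Y$. So $m$ divides $q-p$, the two positions have the same offset in their cells, and the addresses differ.

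Conversely, suppose that the addresses differ, and let $p$ and $q$ be positions with the same offset that witness it. In the hidden component, write a model of $Y$ from $p$ to $q$, put $u$ only at $p$, and put $v$ only at $q$. Since $Y$ is local, the flags $u$ and $v$ do not affect it. Thus, $\mathit{Eq}$ fails.

Both $\mathit{Dist}$ and $\mathit{Eq}$ are local to component $a$, and each contains a constant number of copies of the previous gauge. □

**Theorem 3** *For every $k\ge0$, model checking for $C$-free EHS formulas of knowledge depth at most $k$ is $(2k+1)$-EXPSPACE-complete. Without a bound on the depth, it is TOWER-complete. Hardness holds with two agents and with each of the three labellings.*

*Proof* The upper bounds are given by Theorem 1. Let $M$ run in space $\exp_{2k+1}(f(|\omega|))$ for a polynomial $f$, and choose $m_0=f(|\omega|)+|\omega|+2$. Since $m_{j+1}\ge\exp_2(m_j)$, we have $2^{m_k}\ge\exp_{2k+1}(m_0)$.

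Build $\mathit{Tab}(\mathcal D)$ from the $m_k$-gauge. By Lemma 2, it has a model iff $M$ accepts $\omega$. This is the case iff $\langle\overline B\rangle\langle E\rangle\mathit{Tab}(\mathcal D)$ holds on the point interval at the root of the computation tree.

For fixed $k$, the reduction takes polynomial time. For a problem in TOWER, we let $k$ be a suitable elementary function of $|\omega|$, and the reduction takes elementary time. □

## 6 Undecidability with common knowledge

In this section, we complete the picture. The idea of letting common knowledge iterate the step function of a Turing machine is due to van der Meyden [14]; we transfer it to intervals.

**Theorem 4** *Let $\mathcal X$ be a set of temporal modalities of EHS. Model checking for the fragment with $K_a$, $C_\Gamma$, and the modalities in $\mathcal X$ is decidable iff $\mathcal X\subseteq\{B,E,D\}$. In every other case, it is undecidable for a fixed formula, two agents, and the endpoint labelling.*

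*Proof* If $\mathcal X\subseteq\{B,E,D\}$, truth depends only on tracks, and only the finitely many tracks no longer than the input one are involved. This case is known from [11].

For the converse, let $M$ be a deterministic Turing machine started on a blank tape. We assume that it never moves left of the first cell, and that it can only halt on that cell. Let $T$ consist of the tape symbols and the state–symbol pairs, and let $\Sigma=T\cup\{\vdash,\vdash_h,\dashv\}$. A *frame* is a word in $\{\vdash,\vdash_h\}\,T^+\dashv$.

Define a rule $f:\Sigma^3\to\Sigma$ that updates the middle letter of a window as follows.

- A letter of $T$ is updated within $T$ according to $M$. A head that moves onto $\dashv$ disappears, and windows with several heads are treated arbitrarily.
- The letters $\vdash_h$ and $\dashv$ never change.
- The letter $\vdash$ becomes $\vdash_h$ if its right neighbour contains the halting state, and it is unchanged otherwise.

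Applying $f$ at all positions gives a length-preserving function $F$ on frames; the missing outer neighbours are irrelevant. Let $\gamma_\ell={\vdash}\,(q_0,\sqcup)\,\sqcup^\ell\dashv$, where $q_0$ is the initial state of $M$ and $\sqcup$ is the blank.

Consider the undirected graph with an edge between each frame $\gamma$ and $F(\gamma)$. Since $F$ is a function, two frames are connected iff their orbits under $F$ meet. The letter $\vdash_h$ is never erased. So, $\gamma_\ell$ is connected to a frame starting with $\vdash_h$ iff its own orbit contains one. This holds for all large $\ell$ if $M$ halts, and for no $\ell$ otherwise.

We build a structure in which agents 1 and 2 each observe a letter of $\Sigma$ at every state. It has three parts.

- The *copy part* is the complete graph on $\Sigma$. Both agents observe the state.
- The *step part* has states $\Sigma^3$ and transitions from $(a,b,c)$ to $(b,c,d)$. At $(a,b,c)$, agent 1 observes $b$ and agent 2 observes $f(a,b,c)$.
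- The *initial part* is a path $w_0w_1w_2w_3w_4$ with a loop on $w_3$. Along it, both agents observe $\dashv$, $\vdash$, $(q_0,\sqcup)$, $\sqcup$, and $\dashv$, respectively. There is a transition from $w_4$ to each state of the other two parts.

Suppose that an agent observes a frame along a track. The track lies within one part, since $\dashv$ only occurs at the end of a frame. In the copy and initial parts, the other agent observes the same frame. In the step part, agents 1 and 2 observe $\gamma$ and $F(\gamma)$, respectively, for some frame $\gamma$.

Conversely, for every frame $\gamma$, there is a copy track on which both agents observe $\gamma$, and a step track on which they observe $\gamma$ and $F(\gamma)$. Hence, from an interval with track $w_1w_2w_3^\ell w_4$, the relation $\sim_{\{1,2\}}$ reaches exactly the intervals on which the agents observe frames connected to $\gamma_\ell$.

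Let $p$ hold on the intervals from $w_1$ to $w_4$, and let $q$ hold on those that start at the copy state $\vdash_h$. Put
$$\chi=p\wedge\neg C_{\{1,2\}}\neg q.$$
If $M$ halts, then $\chi$ holds on all long enough $p$-intervals. Otherwise, it holds nowhere.

Finally, let $X\in\mathcal X\setminus\{B,E,D\}$. Fix a copy state $w$, and choose a track $\rho_X$ as follows.

| $X$ | $A$ | $L$ | $O$ | $\overline B$ | $\overline D$ | $\overline E$ | $\overline A$ | $\overline L$ | $\overline O$ |
|---|---|---|---|---|---|---|---|---|---|
| $\rho_X$ | $w_0w_1$ | $w_0$ | $w_0w_1w_2$ | $w_1$ | $w_2$ | $w_4$ | $w_4w$ | $w$ | $w_3w_4w$ |

For every $p$-interval $J$, there is an interval $I$ with track $\rho_X$ such that $I\,X\,J$. All intervals with track $\rho_X$ are $\sim_1$-related. Therefore, $\neg K_1\neg\langle X\rangle\chi$ holds on any one of them iff $M$ halts. □

*Remark 1* Theorem 4 applies to each of $A$, $\overline B$, and $L$. Hence, the decidability of the fragment $A\overline BL$ [12, 13] cannot cover common knowledge as defined in Section 2. What fails is the extension property: a chain of indistinguishable prefixes need not extend to a chain of indistinguishable tracks. One could instead take the transitive closure on states, and then compare tracks position by position. In that reading, $C_\Gamma$ is the knowledge operator of one more agent, and Theorem 1 applies.

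## 7 Related work

In [17], Molinari et al. prove that model checking for full HS is decidable under homogeneity, with a non-elementary algorithm. They use a state-based semantics, where the past branches too, and they have no epistemic modalities. Definition 5 and Proposition 2 are adaptations of their descriptors and of their right extension property. The chain argument of Proposition 1 is the added ingredient, and it relies on the past being linear. Bozzelli et al. extend state-based decidability to regular expressions [3].

In [11–13], Lomuscio and Michaliszyn introduce EHS and study the fragments recalled in Section 1. Their procedure for $A\overline BL$ is also based on finite nested summaries of intervals, and it is non-elementary. Neither of their fragments combines $B$ or $E$ with a modality that reaches longer intervals, and neither includes $\overline A$ or $\overline E$.

In [4], Bozzelli et al. compare the expressiveness of the state-based, computation-tree-based, and trace-based semantics of HS. They leave the complexity of the last two for future work. Theorem 3, with $k=0$, and Theorem 2 determine both. The lower bound for $k=0$ goes back to [5].

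In [7], Della Monica et al. show that finite satisfiability for $BE$ under homogeneity is EXPSPACE-complete. Their normal form exploits the dependence between the truth values of overlapping intervals, and Proposition 1 is in the same spirit. Theorem 2 extends their bound to all of HS and to infinite words.

For point-based logics with perfect recall, van der Meyden and Shilov show that model checking with until is undecidable in the presence of common knowledge, and non-elementary without it [15]. Lemma 1 is a subset construction of the kind they use. Bozzelli, Maubert, and Murano prove that, in that setting, each alternation of knowledge costs one exponential [2].

## 8 Conclusions and future work

In this paper, we located the decidability border of model checking for EHS, and we determined the complexity of the $C$-free logic at every knowledge depth. Temporal nesting contributes a single exponential, because only exponentially many descriptors end at any one node. Each level of knowledge contributes two more: one to collect the contexts that an agent considers possible, and one to follow these collections for all left endpoints at once.

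Our lower bound alternates between two agents, so the exact complexity for a single agent remains to be determined. It would also be useful to identify natural classes of systems on which common knowledge can be combined decidably with all temporal modalities.
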